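\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\FFF}{\mathcal F}
\newcommand{\RRR}{\mathcal R}
\newcommand{\VVV}{\mathcal V}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Adj}{\operatorname{Adj}}

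\begin{document}

\title[Coble surfaces as group actions on the line]
{Coble surfaces as actions of their\\ automorphism group on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group $G$ of a very general Coble or Enriques surface is a
lattice in $\OG(1,9)$. We prove that marked unnodal Coble surfaces correspond
bijectively to conjugacy classes of non-degenerate homomorphisms
$G\to\PGL_2(\C)$, by restricting automorphisms to the sextic. It follows that
Coble's conjecture on the injectivity of this restriction holds if and only if
$G$ embeds in $\PGL_2(\C)$, or in $\SO(3)$. We prove the injectivity on three
families of subgroups, two of which are lattices in $\SO(1,3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The blow-up $X$ of $\PP^2$ at the ten double points of an irreducible sextic is
called a Coble surface, after the memoir~\cite{Coble1919} on these curves and on
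the $10$-nodal quartic symmetroids. The proper transform $C\cong\PP^1$ of the
sextic is the only member of $|-2K_X|$, and the double cover of $X$ branched
along $C$ is a $K3$ surface. We work over $\C$, and say that $X$ is
\emph{unnodal} if it has no smooth rational curve of self-intersection $-2$. In
this case $\Aut(X)$ contains the level two congruence subgroup $G$ of the Weyl
group of type $E_{10}$, with equality for very general $X$
(see~\cite{Coble1919}, \cite{DZ}, \cite{CantatDolgachev}). The same group is the
automorphism group of a very general Enriques surface~\cite{BarthPeters}.
Restriction to $C$ gives a homomorphism
\[
\rho_X\colon G\to\Aut(C)\cong\PGL_2(\C).
\]

Coble asked for the image and the kernel of $\rho_X$. His expectation that the
kernel is trivial for generic $X$ is known as Coble's conjecture. Pompilj
proposed an element of the kernel, and Coble~\cite{Coble1939} showed that it acts
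trivially only on special sextics; these were analyzed by Pieroni~\cite{Pieroni}.
Allcock and Dolgachev~\cite{AllcockDolgachev} determined the restriction to $C$
for one Coble surface with $(-2)$-curves and virtually free automorphism group,
and found it to be injective. Restrictions of this kind are also used to
construct automorphism groups that are not finitely
generated (\cite{Lesieutre}, \cite{DinhOguiso}).

We determine which homomorphisms $G\to\PGL_2(\C)$ are of the form $\rho_X$. By
Theorem~\ref{thm:main}, they are exactly those that avoid two explicit kinds of
degeneracy (Definition~\ref{def:nondeg}), and each of them comes from a unique
marked surface. Thus the action on one curve determines the surface, every small
deformation of this action is geometric, and the moduli space of marked Coble
surfaces is birational to a component of the character variety of $G$. The
actions by rotations of the sphere correspond to non-negative real sextics with
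ten real zeros (Corollary~\ref{cor:real}). Coble's conjecture becomes a statement
about the abstract group $G$ (Theorem~\ref{thm:equiv}).

Our tool is a set of relations between generators of $G$. Dolgachev and
Shimada~\cite{DS} start from a surface, the general $15$-nodal quartic, and
obtain generators and relations of its automorphism group. We go in the opposite
direction. The relations between Bertini involutions force linear relations
between products of binary quadratic forms, and these produce the sextic.

We do not settle Coble's conjecture. In Theorem~\ref{thm:faithful} we prove it
for the group generated by the translations of two adjacent elliptic fibrations,
and for two classes of subgroups commensurable with Bianchi groups. One of these
subgroups contains Pompilj's transformation.

Section~\ref{sec:prelim} collects facts on the lattice $E_{10}$ and on
involutions of $\PP^1$. Section~\ref{sec:review} recalls the action of $G$ on a
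Coble surface. The reconstruction of the surface is carried out in
Section~\ref{sec:reconstruction}, and Section~\ref{sec:main} contains the main
theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{The lattice}\label{subsec:lattice}
Let $I$ be the lattice with orthogonal basis $e_0,\dots,e_{10}$, where $e_0^2=1$
and $e_i^2=-1$ for $i>0$. Put $k=-3e_0+e_1+\dots+e_{10}$. Then $I=\Z k\oplus L$,
where $L=k^\perp$ is even and unimodular of signature $(1,9)$. A \emph{root} is a
vector of square $-2$, and root lattices are negative definite.

Let $W$ be the group of isometries of $L$ preserving the positive cone, extended
to $I$ by fixing $k$. It is generated by the permutations of $e_1,\dots,e_{10}$
and the reflection $s_0$ in $e_0-e_1-e_2-e_3$, and it is transitive on the roots
of $L$ (see~\cite[Chapter~II]{CD}). We put
\[
G:=\Ker(W\to\OG(L/2L)).
\]

Let $\FFF$ be the set of primitive isotropic vectors of $L$ in the closure of the
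positive cone. We call $f,g\in\FFF$ \emph{adjacent} if $f\cdot g=1$. Three
pairwise adjacent vectors form a \emph{triangle}. An adjacent pair spans a
hyperbolic plane $U$ with orthogonal complement $E_8$. Every $f\in \FFF$ belongs
to such a pair, so $W$ is transitive on $\FFF$ and on ordered adjacent pairs. The
vectors
\[
f_i:=e_i-k,\qquad f_{ij}:=e_0-e_i-e_j-k\qquad(1\le i,j\le10,\ i\ne j)
\]
belong to $\FFF$. Two vectors $e-k$ and $e'-k$ of $\FFF$ are adjacent if and only
if $e\cdot e'=0$. The above generators of $W$ send $f_{10}$ to itself or to an
adjacent vector, so the adjacency graph on $\FFF$ is connected.

\subsection{Bertini involutions}\label{subsec:bertini}
For adjacent $f,g$, the \emph{Bertini involution} $\sigma_{f,g}=\sigma_{g,f}\in G$
is defined by
\[
\sigma_{f,g}(x)=2(x\cdot g)f+2(x\cdot f)g-x\qquad(x\in L).
\]
It is $1$ on the span of $f,g$ and $-1$ on the orthogonal complement in $L$. The
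next result goes back to Coble. See~\cite[Theorem~2.10.1]{CD} or~\cite{Allcock}
for a proof.

\begin{theorem}\label{thm:generation}
The group $G$ is generated by the Bertini involutions. \qed
\end{theorem}

Every element $\gamma\neq 1$ of finite order in $G$ is a Bertini involution.
Indeed, $\gamma^2=1$ by Minkowski's lemma, and $(1\pm\gamma)/2$ are integral.
Hence $L$ is the direct sum of the two eigenlattices. The $(-1)$-eigenlattice is
then even, unimodular and negative definite, so it is $E_8$.

Fix $f\in\FFF$, and let $\Adj(f)$ be the set of vectors adjacent to $f$. Each class
modulo $\Z f$ of vectors $x\in L$ with $x\cdot f=1$ contains exactly one isotropic
vector. Hence $\Adj(f)$ is an affine space over the lattice
$\Lambda_f:=f^\perp/\Z f\cong E_8$. Two of its points are adjacent if and only if
their difference is a root. The set $\Adj(f)$ spans $L\otimes\Q$, and
$\sigma_{f,g}$ acts on it as the point reflection $h\mapsto 2g-h$. Therefore
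\begin{equation}\label{eq:three}
\sigma_{f,a}\,\sigma_{f,b}\,\sigma_{f,c}=\sigma_{f,d}
\quad\text{if } a,b,c,d\in\Adj(f) \text{ and } d\equiv a-b+c \bmod \Z f.
\end{equation}
The product $t_f(a-b):=\sigma_{f,a}\sigma_{f,b}$ is the translation of $\Adj(f)$ by
$2(a-b)$. We put
\[
A_f:=\{\,t_f(v)\mid v\in\Lambda_f\,\}\cong\Z^8 .
\]
Each $\sigma_{f,g}$ acts on $A_f$ by inversion, and the coset $\sigma_{f,g}A_f$
consists of Bertini involutions. The non-trivial elements of $A_f$ are parabolic,
so they fix no vector of $\FFF$ other than $f$. On a Coble surface, $A_f$ is a
group of translations of the elliptic fibration $|2f|$.

\subsection{Involutions of the projective line}\label{subsec:line}
A \emph{quadric} will mean a non-zero binary quadratic form, usually taken up to a
scalar and identified with its divisor on $\PP^1$. The fibers of the quotient map
by an involution of $\PP^1$ form a pencil of quadrics without base points. We call
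them the \emph{fibers} of the involution. Two coprime quadrics $a,b$ are fibers of
a unique involution $\tau(a,b)$. Two distinct involutions have exactly one common
fiber.

The next lemma is an explicit form of the classical theorem of three
reflections (see~\cite{Bachmann}).

\begin{lemma}\label{lem:line}
Let $a,b,c,d$ be quadrics coprime to a quadric $q$.
\begin{enumerate}[\rm(i)]
\item The products $\tau(q,a)\tau(q,b)$ lie in a subgroup $T_q$ of $\PGL_2(\C)$
that depends only on $q$ and is isomorphic to $\C^\times$ or $\C$. The fixed
points of each non-trivial element of $T_q$ are the zeros of $q$.
\item We have $\tau(q,a)\tau(q,b)\tau(q,c)=\tau(q,d)$ if and only if $q$ divides
$ac-\lambda bd$ for some $\lambda\in\C^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_2z^2+a_1z+a_0$ in an affine coordinate $z$. If $q$ has the zeros $0$
and $\infty$, then $\tau(q,a)$ is $z\mapsto\kappa(a)/z$, where
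$\kappa(a)=a_0/a_2$. The equality in~(ii) reads
$\kappa(a)\kappa(c)=\kappa(b)\kappa(d)$. This means that the coefficients of $z^4$
and $1$ in $ac$ are proportional to those in $bd$.

If $q$ has a double zero at $\infty$, then $\tau(q,a)$ is $z\mapsto s(a)-z$, where
$s(a)=-a_1/a_2$. The equality reads $s(a)+s(c)=s(b)+s(d)$. This means that the
coefficients of $z^4$ and $z^3$ in $ac$ are proportional to those in $bd$. Both
assertions follow.
\end{proof}

\section{The action of $G$ on a Coble surface}\label{sec:review}
The facts in this section are known (see~\cite{Coble1919},
\cite[Section~3]{CantatDolgachev}, \cite{Pieroni}). We include short proofs in the
form that we need.

The ten double points $p_1,\dots,p_{10}$ of the sextic are assumed to be distinct;
they are nodes or ordinary cusps. A presentation of $X$ as such a blow-up gives an
isometry $\phi\colon I\to\Pic(X)$ sending $e_0$ to the class of a line and $e_i$ to
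the class of the exceptional curve over $p_i$. We call $\phi$ a \emph{marking},
and use it to identify $I$ with $\Pic(X)$. Then $k=K_X$.

Let $X$ be marked and unnodal. A smooth rational curve $D\ne C$ satisfies
$D^2=-2+C\cdot D/2\ge-2$, so no three of the points $p_i$ are collinear. The
quadratic transformation based at $p_1,p_2,p_3$ shows that $\phi s_0$ is again a
marking. By induction, $\phi w$ is a marking for all $w\in W$. Hence, for each
$f\in\FFF$, there is a $(-1)$-curve $E_f$ of class $f+k$, and adjacent vectors give
disjoint curves. Since $E_f\cdot C=2$, we obtain a quadric
\[
q^X_f:=E_f|_C
\]
on $C\cong\PP^1$. The line through $p_i$ and $p_j$ cuts out on $C$ the binary sextic
\begin{equation}\label{eq:line}
q^X_{f_i}\,q^X_{f_j}\,q^X_{f_{ij}} .
\end{equation}

\begin{proposition}\label{prop:bertini}
For adjacent $f,g$, the isometry $\sigma_{f,g}$ is induced by an automorphism of
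$X$ whose restriction to $C$ is $\tau(q^X_f,q^X_g)$.
\end{proposition}

\begin{proof}
Let $Y$ be the surface obtained by contracting $E_f$ and $E_g$ to points $y_f$ and
$y_g$. The image $C_Y\in|-2K_Y|$ of $C$ is irreducible, has square $4$, and is
singular at $y_f$ and $y_g$. A curve orthogonal to $C_Y$ would be a $(-2)$-curve
disjoint from $C_Y$, and would give a $(-2)$-curve on $X$. So $Y$ is a del Pezzo
surface of degree $1$.

The system $|-2K_Y|$ defines a double cover $\pi$ of a quadratic cone, whose deck
transformation $\beta$ acts as $-1$ on $K_Y^\perp$ (see~\cite[Section~8.8]{CAG}).
Since $C_Y$ is reduced and irreducible, it is the preimage of a smooth conic. Its
singular points $y_f,y_g$ are therefore fixed by $\beta$. Hence $\beta$ lifts to
$X$, and the lift induces $\sigma_{f,g}$. On $C$ it is the deck transformation over
the conic, and $q^X_f$, $q^X_g$ are the fibers over $\pi(y_f)$, $\pi(y_g)$.
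\end{proof}

An automorphism acting trivially on $\Pic(X)$ descends to $\PP^2$ and fixes the
$p_i$, so it is the identity. By Theorem~\ref{thm:generation}, we can thus regard
$G$ as a subgroup of $\Aut(X)$, and $\rho_X$ is defined.

A parametrized rational sextic is given by a net of binary sextics, that is, by a
point of the $12$-dimensional Grassmannian $\mathrm{Gr}(3,7)$. Let $\VVV$ be the
variety of nets that define unnodal Coble surfaces, together with an ordering of
the double points. These nets form a non-empty Zariski open subset of
$\mathrm{Gr}(3,7)$, by~\cite[Section~3]{CantatDolgachev}. The monodromy permutes
the nodes of a rational plane curve as the full symmetric group~\cite{Harris}, so
$\VVV$ is irreducible.

\section{Reconstruction of the surface}\label{sec:reconstruction}
\subsection{Configurations of quadrics}
\begin{definition}\label{def:conf}
Let $\rho\colon G\to\PGL_2(\C)$ be a homomorphism. A \emph{configuration} for
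$\rho$ is a family of quadrics $(q_f)_{f\in\FFF}$, not all in one pencil, such that
for every adjacent pair $f,g$ the quadrics $q_f,q_g$ are coprime and
$\rho(\sigma_{f,g})=\tau(q_f,q_g)$.
\end{definition}

The family $(q^X_f)$ is a configuration for $\rho_X$. Indeed, if all $q^X_f$ were
fibers of one involution, then by~\eqref{eq:line} the birational map from $C$ onto
the sextic would factor through the quotient by this involution.

For the family $(q^X_f)$, the next lemma is proved in~\cite[Section~2]{Pieroni}
using the geometry of $X$. Here no surface is available yet.

\begin{lemma}\label{lem:triangle}
Let $(q_f)$ be a configuration for $\rho$. For every triangle $f,g,h$, the quadrics
$q_f,q_g,q_h$ are linearly independent. Equivalently, $\rho(t_f(\alpha))\ne1$ for
every $f\in\FFF$ and every root $\alpha\in\Lambda_f$.
\end{lemma}

\begin{proof}
The three quadrics are dependent if and only if
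$\rho(\sigma_{f,g})=\rho(\sigma_{f,h})$, that is, $\rho(t_f(\alpha))=1$ for the root
$\alpha=h-g$. Suppose that this happens. Then $\rho(\sigma_{g,h})$ is the same
involution. Let $\beta\in\Lambda_f$ be a root with $\alpha\cdot\beta=-1$, and let
$l\in\Adj(f)$ be the translate of $g$ by $\beta$. Then $l$ is adjacent to $f,g,h$.
The vector
\[
m:=f+g+l-h
\]
is isotropic and adjacent to $f,g,l$. By~\eqref{eq:three},
\[
\sigma_{f,m}=\sigma_{f,g}\sigma_{f,h}\sigma_{f,l},\qquad
\sigma_{g,m}=\sigma_{g,f}\sigma_{g,h}\sigma_{g,l}.
\]
Hence $\rho(\sigma_{f,m})=\rho(\sigma_{f,l})$ and
$\rho(\sigma_{g,m})=\rho(\sigma_{g,l})$. So the involutions $\rho(\sigma_{f,l})$ and
$\rho(\sigma_{g,l})$ have the two distinct fibers $q_l,q_m$ in common, and they are
equal. Thus $q_f,q_g,q_l$ are dependent, and $\rho(t_f(\beta))=1$.

The root system $E_8$ is irreducible, so repeating this argument gives
$\rho(A_f)=1$. All involutions $\rho(\sigma_{f,a})$ with $a\in\Adj(f)$ are then
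equal. Each such $a$ lies in a triangle containing $f$, which is dependent, so the
same conclusion holds with $a$ in place of $f$. Since the adjacency graph is
connected, all quadrics of the configuration lie in one pencil. This is a
contradiction.
\end{proof}

In particular, $q_f$ is the unique common fiber of $\rho(\sigma_{f,g})$ and
$\rho(\sigma_{f,h})$. So $\rho$ has at most one configuration.

\begin{definition}\label{def:nondeg}
A homomorphism $\rho\colon G\to\PGL_2(\C)$ is \emph{non-degenerate} if
\begin{enumerate}[(i)]
\item no Bertini involution lies in $\Ker\rho$, and
\item for every adjacent pair $f,g$, the groups $\rho(A_f)$ and $\rho(A_g)$ do not
commute with each other.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:nondeg}
A homomorphism $\rho$ is non-degenerate if and only if it has a configuration.
\end{proposition}

\begin{proof}
Let $\rho$ be non-degenerate, and let $f,g$ be adjacent. The abelian group
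$\rho(A_f)$ is non-trivial by~(ii). The involution $\iota:=\rho(\sigma_{f,g})$ acts
on it by inversion. By~(i) applied to the coset $\sigma_{f,g}A_f$, we have
$\iota\notin\rho(A_f)$. A Klein four-group is its own centralizer in $\PGL_2(\C)$,
so $\rho(A_f)$ is not such a group. Hence $\rho(A_f)$ is unipotent or lies in a
torus.

In the unipotent case, let $q_f$ be twice the fixed point. This point is fixed by
$\iota$, so $q_f$ is a fiber of $\iota$. In the other case, let $q_f$ be the sum of
the two fixed points, which are permuted by $\iota$. If $\iota$ fixed both, it would
be the unique involution of the torus, and $\rho(A_f)$ would have exponent $2$.
This contradicts $\iota\notin\rho(A_f)$. So $q_f$ is again a fiber of $\iota$.

Thus $q_f$ and $q_g$ are fibers of $\iota$. They are distinct by~(ii), hence
coprime. They do not all lie in one pencil, because $\rho(A_f)\ne1$.

Conversely, let $(q_f)$ be a configuration for $\rho$. Then~(i) is clear, and
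$\rho(A_f)$ is a non-trivial subgroup of $T_{q_f}$. Suppose that it commutes with
$\rho(A_g)$ for some $g$ adjacent to $f$. Each $t\in\rho(A_g)$ then permutes the
zeros of $q_f$, so $t^2$ fixes them, and $t^2=1$ by Lemma~\ref{lem:line}(i). Hence
$\rho(A_g)$ has order at most $2$. If $\alpha$, $\beta$, $\alpha+\beta$ are roots of
$\Lambda_g$, then one of them is killed by $\rho\circ t_g$. This contradicts
Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{From group relations to linear relations}
For the rest of this section, $(q_f)$ is a configuration for a homomorphism $\rho$.

\begin{lemma}\label{lem:octa}
Let $\{f,f'\}$, $\{g,g'\}$, $\{h,h'\}$ be pairs in $\FFF$ such that
$f+f'=g+g'=h+h'$, and such that vectors from different pairs are adjacent. Then
$q_fq_{f'}$ lies in the pencil spanned by $q_gq_{g'}$ and $q_hq_{h'}$.
\end{lemma}

\begin{proof}
We have $\sigma_{f,g}\sigma_{f,h}\sigma_{f,g'}=\sigma_{f,h'}$ by~\eqref{eq:three}.
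Lemma~\ref{lem:line}(ii) gives $\lambda\ne0$ and a quadratic form $q$ with
\begin{equation}\label{eq:octa}
q_gq_{g'}-\lambda\,q_hq_{h'}=q_f\,q .
\end{equation}
The two quartics on the left are coprime. Hence $q$ is non-zero and coprime to both
of them. We read~\eqref{eq:octa} modulo $q_g$ and modulo $q_h$, and apply
Lemma~\ref{lem:line}(ii) in the other direction. Together with~\eqref{eq:three},
this gives
\begin{align*}
\tau(q_g,q)&=\rho(\sigma_{g,h}\,\sigma_{g,f}\,\sigma_{g,h'})=\rho(\sigma_{g,f'}),\\
\tau(q_h,q)&=\rho(\sigma_{h,g}\,\sigma_{h,f}\,\sigma_{h,g'})=\rho(\sigma_{h,f'}).
\end{align*}
These two involutions are distinct, by Lemma~\ref{lem:triangle} for the triangle
$f',g,h$. Both have $q$ and $q_{f'}$ as fibers, so $q$ is proportional to $q_{f'}$.
\end{proof}

\subsection{The sextic}
We write $q_i:=q_{f_i}$ and $q_{ij}:=q_{f_{ij}}$. Guided by~\eqref{eq:line}, we put
\[
\ell_{ij}:=q_i\,q_j\,q_{ij},
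\]
and let $V$ be the vector space spanned by these $45$ binary sextics.

\begin{proposition}\label{prop:sextic}
The sextics $\ell_{12},\ell_{13},\ell_{23}$ form a basis of $V$. The net $V$ maps
$\PP^1$ birationally onto a plane sextic with ten distinct double points
$p_1,\dots,p_{10}$, no three of which are collinear. On the blow-up of these points,
the exceptional curve over $p_i$ cuts out $q_i$ on the proper transform $C=\PP^1$ of
the sextic, and the proper transform of the line $p_ip_j$ cuts out $q_{ij}$.
\end{proposition}

\begin{proof}
Fix $i$. The nine pairs $\{f_j,f_{ij}\}$ with $j\ne i$ have the same sum
$e_0-e_i-2k$, and vectors from different pairs are adjacent. So the nine quartics
$q_jq_{ij}$ are pairwise coprime, and by Lemma~\ref{lem:octa} they lie in one pencil.
Hence the $\ell_{ij}$ with $j\ne i$ span a $2$-dimensional space $V_i$. It is spanned
by any two of them, and its base divisor is $q_i$.

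The spaces $V_i$ are pairwise distinct, as their base divisors are. Since
$\ell_{12}\in V_1\cap V_2$, the space $V_1+V_2$ has the basis
$\ell_{12},\ell_{13},\ell_{23}$. For $j>2$, the space $V_j$ is spanned by $\ell_{1j}$
and $\ell_{2j}$, so it lies in $V_1+V_2$. Thus $V=V_1+V_2$. This net has no base
point, because $q_1$ and $q_2$ are coprime. Let $\varphi\colon\PP^1\to\PP^2$ be the
associated morphism, and let $p_i$ be the center of the pencil of lines $V_i$.

Write $\varphi=\nu\circ\psi$, where $\nu$ is the normalization of the image. The base
divisor $q_i$ of $V_i$ is the pull-back of a divisor by $\psi$. If $\deg\psi>1$, then
$\deg\psi=2$ and $q_1,q_2,q_3$ are fibers of $\psi$, contrary to
Lemma~\ref{lem:triangle}. So $\varphi$ is birational onto a sextic. The multiplicity
of this sextic at $p_i$ is $\deg q_i=2$. Its proper transform has arithmetic genus
$10-10=0$, so it is identified with $\PP^1$, and the exceptional curve over $p_i$ cuts
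out $q_i$. The line $p_ip_j$ corresponds to $\ell_{ij}$. For fixed $i$ these nine lines
are distinct. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:surface}
The marked Coble surface $X$ of Proposition~\ref{prop:sextic} is unnodal, and
$\rho_X=\rho$.
\end{proposition}

\begin{proof}
For $w\in W$, the family $(q_{wf})_{f\in\FFF}$ is a configuration for the homomorphism
$\gamma\mapsto\rho(w\gamma w^{-1})$. Let $V(w)$ and $\ell_{ij}(w)$ be the associated
net and sextics. Let $\phi$ be the marking of $X$. We call $w$ \emph{good} if
\begin{enumerate}[(a)]
\item $\phi w$ is a marking of $X$,
\item its $i$th exceptional curve $E_{wf_i}$ cuts out $q_{wf_i}$ on $C$ for all $i$, and
\item the corresponding contraction $X\to\PP^2$ is given on $C$ by the net $V(w)$.
\end{enumerate}
The identity is good. If $w$ is good, then so is $ws$ for every permutation $s$ of
$e_1,\dots,e_{10}$. We show that $ws_0$ is also good.

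By~(b) and~(c), the points blown up for the marking $\phi w$ are those given by
Proposition~\ref{prop:sextic} for $(q_{wf})$. So no three of them are collinear, and
$X$ has $(-1)$-curves $E_{wf_{ij}}$ cutting out $q_{wf_{ij}}$. The reflection $s_0$
interchanges $f_1,f_2,f_3$ with $f_{23},f_{13},f_{12}$, and fixes $f_4,\dots,f_{10}$.
The quadratic transformation based at the first three points therefore gives~(a)
and~(b) for $ws_0$. The net of lines of the new plane is spanned by
\[
E_{wf_{23}}+E_{wf_{13}}+E_{wf_3}
\]
and the two divisors obtained by permuting $1,2,3$. They cut out $\ell_{12}(ws_0)$,
$\ell_{13}(ws_0)$ and $\ell_{23}(ws_0)$ on $C$, and these span $V(ws_0)$. This gives~(c).

Thus every $w\in W$ is good. For each $f\in\FFF$, we get a $(-1)$-curve $E_f$ of class
$f+k$ with $E_f|_C=q_f$. Suppose that $R$ is a $(-2)$-curve on $X$. Its class is a root
of $L$, so it equals $w(e_1-e_2)$ for some $w\in W$. Then $R\cdot E_{wf_1}=-1$, which is
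impossible for two distinct irreducible curves. So $X$ is unnodal, and $q^X_f=q_f$ for
all $f$. By Proposition~\ref{prop:bertini}, $\rho_X$ and $\rho$ agree on the Bertini
involutions. They are equal by Theorem~\ref{thm:generation}.
\end{proof}

\section{Main theorems}\label{sec:main}
\subsection{The classification of actions}
\begin{theorem}\label{thm:main}
The map $X\mapsto\rho_X$ is a bijection from the set of isomorphism classes of marked
unnodal Coble surfaces to the set of conjugacy classes of non-degenerate homomorphisms
$G\to\PGL_2(\C)$. Every $G$-equivariant isomorphism $C\to C'$ between the sextics of two
such surfaces extends to a unique isomorphism $X\to X'$ of marked surfaces.
\end{theorem}

\begin{proof}
The homomorphism $\rho_X$ has the configuration $(q^X_f)$, so it is non-degenerate by
Proposition~\ref{prop:nondeg}. The map is surjective by Propositions~\ref{prop:nondeg}
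and~\ref{prop:surface}.

A $G$-equivariant isomorphism $C\to C'$ sends $q^X_f$ to $q^{X'}_f$, by the uniqueness of
configurations. By~\eqref{eq:line}, it identifies the two nets of lines. So it is induced
by a projective transformation. This transformation sends each $p_i$ to $p_i'$, and hence
lifts to the blow-ups. The extension is unique, because an automorphism of $X$ acting
trivially on $\Pic(X)$ is the identity. This proves the last assertion and the
injectivity.
\end{proof}

Let $\RRR$ be the set of non-degenerate homomorphisms in the affine variety
$\Hom(G,\PGL_2(\C))$.

\begin{corollary}\label{cor:component}
The set $\RRR$ is Zariski open, irreducible and of dimension $12$. The
$\PGL_2(\C)$-character variety of $G$ has a $9$-dimensional irreducible component that is
birational to the moduli space of marked Coble surfaces.
\end{corollary}

\begin{proof}
Since $G$ has finite index in $W$, it has finitely many orbits of adjacent pairs. Hence
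Definition~\ref{def:nondeg} consists of finitely many open conditions. By
Theorem~\ref{thm:main}, the morphism $\VVV\to\RRR$ given by $\rho_X$ is bijective, and it
is equivariant for $\PGL_2(\C)$. The homomorphisms in $\RRR$ fix no point of $\PP^1$, so
their conjugacy classes are separated in the character variety.
\end{proof}

We regard $\SO(3)$ as the subgroup of $\PGL_2(\C)$ commuting with the antipodal map
$z\mapsto-1/\bar z$.

\begin{corollary}\label{cor:real}
Let $X$ be a marked unnodal Coble surface. Then $\rho_X$ is conjugate to a homomorphism
into $\SO(3)$ if and only if, in suitable coordinates, the sextic is defined by a
non-negative real form with exactly ten zeros in $\PP^2(\R)$.
\end{corollary}

\begin{proof}
Suppose that the sextic is defined by such a form. Its real zeros are singular points,
so they are the $p_i$, and $C$ is a real conic without real points. Complex conjugation
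fixes the class of each $E_f$. So every $q^X_f$ is real, and the involutions
$\tau(q^X_f,q^X_g)$ lie in $\Aut(C)(\R)\cong\SO(3)$.

Conversely, suppose that $\rho_X(G)\subset\SO(3)$. The antipodal map preserves the fixed
points of each $\rho_X(A_f)$, and hence each $q^X_f$. So it preserves the net $V$ and
induces a real structure on $\PP^2$. In suitable coordinates this is the standard one.
The sextic and the points $p_i$ are real. The sextic has no other real point, since the
antipodal map has no fixed point. The complement of ten points in $\PP^2(\R)$ is
connected, so the equation of the sextic does not change sign.
\end{proof}

\subsection{Coble's conjecture}
We put
\[
N:=\bigcap_{\rho\in\RRR}\Ker\rho .
\]
This is a normal subgroup of $W$. It is torsion-free, because the non-trivial elements
of finite order in $G$ are Bertini involutions. For $\gamma\in G\setminus N$, the
condition $\rho_X(\gamma)=1$ defines a proper closed subset of the irreducible variety
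$\VVV$. Hence $\Ker\rho_X=N$ for very general $X$, and Coble's conjecture for the very
general surface is the statement $N=1$.

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The homomorphism $\rho_X$ is injective for very general $X$.
\item The group $G$ is isomorphic to a subgroup of $\SO(3)$.
\item The group $G$ is isomorphic to a subgroup of $\PGL_2(\C)$.
\end{enumerate}
Moreover, every injective homomorphism $G\to\PGL_2(\C)$ is of the form $\rho_X$.
\end{theorem}

\begin{proof}
For adjacent $f,g$, the groups $A_f$ and $A_g$ do not commute, since $A_g$ moves the only
vector of $\FFF$ fixed by $A_f$. So an injective homomorphism is non-degenerate. By
Theorem~\ref{thm:main}, this proves the last assertion and (iii)$\Rightarrow$(i). The
implication (ii)$\Rightarrow$(iii) is trivial.

Assume~(i). Robinson's sextic is irreducible and non-negative, and has exactly ten real
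zeros (see~\cite{CLR}, \cite{Reznick}). It gives a real point of $\mathrm{Gr}(3,7)$ for
the real structure induced by the antipodal map. All nearby real points give sextics with
ten real double points and no other real point. A non-empty open set of real points of a
smooth variety is not contained in a countable union of proper subvarieties. So one of
these sextics defines an unnodal $X$ with $\Ker\rho_X=N=1$. Now~(ii) follows from
Corollary~\ref{cor:real}.
\end{proof}

\begin{theorem}\label{thm:faithful}
For very general $X$, the homomorphism $\rho_X$ is injective on each of the following
subgroups of $G$.
\begin{enumerate}[\rm(i)]
\item The group generated by $A_f$, $A_g$ and $\sigma_{f,g}$, for any adjacent $f,g$.
\item The stabilizer of any sublattice of $L$ isomorphic to $U\oplus A_2$. For the span of
$f_1,\dots,f_4$, it contains the six involutions $\sigma_{f_i,f_j}$ with $i<j\le 4$.
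\item The stabilizer of any sublattice of $L$ isomorphic to $U\oplus A_1\oplus A_1$.
\end{enumerate}
\end{theorem}

Pompilj's transformation is
$(\sigma_{f_1,f_2}\sigma_{f_1,f_3}\sigma_{f_2,f_3})^2$ (see~\cite{Pieroni}), so it is
covered by~(ii). Since $N$ is torsion-free and normal in $W$, it suffices in each case to
treat one $W$-conjugate of the group, and to show that a subgroup of finite index in it
meets $N$ trivially.

\begin{proof}[Proof of Theorem~\ref{thm:faithful}\,{\rm(i)}]
We take $f=f_1$ and $g=f_2$, and show that the free product $A_f*A_g$ maps injectively to
$G/N$. This suffices, because $\sigma_{f,g}$ normalizes both factors.

Let $C_1,C_2$ be a very general pair of nodal cubics, with nodes $p_1,p_2$ and
intersection points $p_0,p_3,\dots,p_{10}$. Parametrize them by vectors of cubic
polynomials $P(u)$ and $Q(v)$, so that $P(0)=Q(0)$ represents $p_0$ and none of the $p_i$
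corresponds to $u=\infty$ or $v=\infty$. Put
\[
\varphi_\varepsilon(u):=P(u)+Q(v)-P(0),\qquad uv=\varepsilon .
\]
For small $\varepsilon\ne0$, this parametrizes a sextic close to $C_1\cup C_2$, with ten
nodes close to $p_1,\dots,p_{10}$. As $\varepsilon\to0$, the $u$-coordinates of the zeros
of the $q_i$ have the following limits. For $q_1$ they are the two parameters $x,y\ne0$ of
the node of $C_1$. For $q_2$ both are $0$. For $q_i$ with $i\ge3$ they are $0$ and the
parameter $u_i$ of $p_i$ on $C_1$. Choose a sequence $\varepsilon_n\to0$, and replace
$\varphi_{\varepsilon_n}$ by an unnodal net so close to it that these limits, and the
corresponding limits in the coordinate $v=\varepsilon_n/u$, are unchanged. Let
$\rho_n\in\RRR$ be the resulting homomorphisms.

Put $\zeta(u)=(u-x)/(u-y)$. By the proof of Lemma~\ref{lem:line}, the multiplier of
$\rho_n(t_f(f_i-f_2))$ tends to $\zeta(u_i)/\zeta(0)$ for $i=3,\dots,10$. We claim that
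these eight numbers are multiplicatively independent. Indeed, $\zeta$ identifies the
smooth locus of $C_1$ with $\C^\times$. Nine points of this locus are cut out by a cubic
if and only if the product of their coordinates has a certain fixed value, so their ratios
are arbitrary. For general such points the cubic can be chosen nodal, since a general
pencil of cubics containing $C_1$ has other nodal members. The claim follows, as the pair
$C_1,C_2$ is very general.

The vectors $f_i-f_2$ span a sublattice of finite index in $\Lambda_f$. Hence, for each
$t\ne1$ in $A_f$, a subsequence of $\rho_n(t)$ converges in the coordinate $u$ to a
non-trivial M\"obius transformation $\bar t$ with fixed points $x,y$. In particular,
$\bar t(0)\ne0$. The same holds for $A_g$ in the coordinate $v$. So neither $A_f$ nor
$A_g$ meets $N$ non-trivially.

Any non-trivial element of $A_f*A_g$ that is not conjugate into a factor is conjugate to a
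word $\gamma=t_1t_1'\cdots t_mt_m'$, with $t_j\in A_f$ and $t_j'\in A_g$ non-trivial. We
pass to a subsequence along which all letters converge. Take a point with constant
coordinate $u\notin\{0,\bar t_1(0)\}$, so that its $v$-coordinate tends to $0$. After
applying $\rho_n(t_m')$, the $v$-coordinate has a limit different from $0$, so the
$u$-coordinate tends to $0$. After applying $\rho_n(t_m)$, the $u$-coordinate tends to
$\bar t_m(0)\ne0$, so the $v$-coordinate tends to $0$ again. Continuing in this way, we
find that the $u$-coordinate of the image under $\rho_n(\gamma)$ tends to $\bar t_1(0)$.
Hence $\rho_n(\gamma)\ne1$ for large $n$.
\end{proof}

For the other two cases, we need to know how seven of the quadrics can vary.

\begin{lemma}\label{lem:dominant}
Let $B$ be the variety of tuples $(a_1,a_2,a_3,a_4,b_1,b_2,b_3)$ of binary quadratic forms
such that $a_1,a_2$ are coprime and $a_1b_1+a_2b_2+a_3b_3=0$. Then $B$ is irreducible. For
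a general point of $B$, there is a point of $\VVV$ with $q_i=a_i$ for $i\le4$ and
$q_{i4}=b_i$ for $i\le3$, up to scalars.
\end{lemma}

\begin{proof}
Every binary quartic has the form $a_1b_1+a_2b_2$. So $B$ is a vector bundle over an open
subset of the space of $(a_1,\dots,a_4)$, and it is irreducible. Let $B_0\subset B$ be the
open subset where $a_1a_2a_3a_4$ has eight distinct zeros, and $a_i$ is coprime to $b_j$
for distinct $i,j\le3$.

Over a point of $B_0$, consider the binary sextics $S$ with the following property: for
each $i\le3$, the function $S/(a_4a_jb_j)$ takes the same value at the two zeros of $a_i$.
Here $j\le3$ is different from $i$, and its choice does not matter. These are three
independent linear conditions on $S$. So we obtain a vector bundle $B_1$ over $B_0$. To a
point of $B_1$ we attach the linear system spanned by
\[
a_4a_1b_1,\qquad a_4a_2b_2,\qquad S .
\]
The condition that it is a net defining an unnodal Coble surface is open on $B_1$. It holds
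somewhere: by Lemma~\ref{lem:octa} and Proposition~\ref{prop:sextic}, the net of a general
Coble surface has this form, with $a_i=q_i$ and $b_i$ a multiple of $q_{i4}$. So it holds
at a general point of $B_1$. At such a point, the two zeros of each $a_i$ are mapped to a
double point $p_i$, and for $i\le 3$ the line $p_ip_4$ corresponds to $a_4a_ib_i$. This
proves the lemma.
\end{proof}

The rest of the proof follows the familiar principle that a family of representations with
one faithful member is generically faithful.

\begin{proof}[Proof of Theorem~\ref{thm:faithful}\,{\rm(ii)} and {\rm(iii)}]
The Weyl group of $E_8$ is transitive on root sublattices of type $A_2$, and on those of
type $A_1\oplus A_1$. So we may assume that the sublattice $M$ is spanned by
\[
\Delta=\{f_1,f_2,f_3,f_4\}\quad\text{in (ii)},\qquad
\Delta=\{f_1,f_{14},f_2,f_{24},f_3,f_{34}\}\quad\text{in (iii)}.
\]
In the hyperbolic $3$-space of $M\otimes\R$, the set $\Delta$ gives the vertices of a
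regular ideal tetrahedron or octahedron, respectively. Its edges are the adjacent pairs.
For an edge $\{f,g\}$, the involution $\sigma_{f,g}$ preserves $M$ and acts as the
half-turn about this edge. Let $H\subset G$ be the group generated by these involutions.

We first check that $H$ has finite index in the stabilizer of $M$. The stabilizer maps to
$\OG(M)$ with finite kernel, so it suffices to show that $H$ acts with finite covolume.
The octahedron is right-angled. Hence the half-turns about its edges generate the
orientation-preserving subgroup of the group generated by the reflections in its faces.

The tetrahedron is a cell of the regular tessellation whose symmetry group is the Coxeter
group $[3,3,6]$. The cell on the other side of the face $f_1f_2f_3$ has the fourth vertex
$f_1+f_2+f_3-f_4$, and by~\eqref{eq:three} the half-turns about its edges are induced by
$H$. By induction, the same holds for every edge of the tessellation. The quotient of
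$[3,3,6]$ by the subgroup generated by all these half-turns is the finite group $[3,3,3]$.

It remains to show that $H\cap N=1$. Identify the sphere at infinity with $\PP^1$, so that
orientation-preserving isometries are elements of $\PGL_2(\C)$. For $f\in\Delta$, let $c_f$
be the quadric with a double zero at the vertex $f$. The half-turn about the edge $\{f,g\}$
is $\tau(c_f,c_g)$.

We claim that $(c_f)_{f\in\Delta}$ is a limit of tuples $(q^X_f)_{f\in\Delta}$. In
case~(ii), this is immediate from Lemma~\ref{lem:dominant}. In case~(iii), we can place the
pairs of opposite vertices at $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm\sqrt{-1}\}$. The claim
then follows from Lemma~\ref{lem:dominant} and the identity
\[
4z^2+(z^2-1)^2-(z^2+1)^2=0 .
\]

Let $\gamma\in H\cap N$, and write it as a word in the generators $\sigma_{f,g}$ of $H$. The
same word in the involutions $\tau(q^X_f,q^X_g)$ is trivial for all $X$. By continuity, the
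same word in the $\tau(c_f,c_g)$ is trivial. So $\gamma$ acts trivially on $M$. Since
$M^\perp$ is negative definite, $\gamma$ has finite order, and therefore $\gamma=1$.
\end{proof}

\begin{remark}
The last argument specializes the quadrics until the subgroup becomes a Kleinian group. It
cannot be applied to $G$ itself, which contains $\Z^8$ and so is not isomorphic to a
discrete subgroup of $\PGL_2(\C)$. Whether $N$ is trivial remains open.
\end{remark}

\end{document}
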